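# Vector magnetometry from one scan of a single uncharacterized nitrogen-vacancy center in diamond

Claude

*Autonomous unpublished manuscript*

## Abstract

We show theoretically that one nitrogen-vacancy (NV) center can measure a magnetic field vector when its orientation, zero-field splitting and strain are all unknown. The only data are the two optically detected magnetic resonance (ODMR) frequencies recorded during a scan at constant height. For every nonuniform field made by bounded sources in an unknown nonzero uniform background, these data determine the field up to one overall sign, together with the complete zero-field tensor of the center. For an axially symmetric center the background may vanish. We also prove a local result that assumes nothing about the sources. For almost every field, the spectra in an arbitrarily small ball give the same information, with an error linear in the frequency error. The method needs no reference field, calibration sample, structured light or second NV center.

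## Introduction

Magnetic textures and currents are studied through stray fields that can change direction within tens of nanometers. A scanned NV center resolves such distances at room temperature [1]. Its ODMR spectrum, however, gives only the field magnitude and the angle between the field and the NV axis [2]. The field is thus confined to a cone, and the axis of that cone must be found separately.

The usual remedy is to intersect the cones of differently oriented centers [3,4]. Chen *et al.* read the required orientations from fluorescence images taken with an optical vortex beam [5]. Their scheme leaves a 180° ambiguity in each azimuth, which has to be removed with a magnetic field. It uses three centers, separated by 5–13 μm in their experiment, and assumes the same field at all three. They name strain and temperature as possible causes of the remaining error, which is below 0.63°.

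Later methods also rely on a known reference. Isogawa *et al.* proposed finding the azimuth about a single axis with microwave fields of known amplitude and direction [6]. Wang *et al.* determine field and sensor orientation together, using an ensemble in a series of applied bias fields [7]. Khera *et al.* recently obtained the azimuth of a scanning probe to 3° from patterned magnetic discs [8]. Maxwell's equations convert a map of one field component into a vector map [1,9]. This conversion needs the axis as an input, misses the transverse background, and is subject to truncation errors [10]. Closest to our approach, Dovzhenko *et al.* used it, with a known axis, to predict the transverse field magnitude [11].

In this letter, we prove that requiring the two measured maps to be consistent fixes both the field and the sensor. To our knowledge, this is the first proof that resonance frequencies alone suffice for vector magnetometry with one uncharacterized spin and an unknown sample. We build on Backus's theorem that a decaying harmonic gradient field is determined up to sign by its magnitude in a volume [12]. Magnitudes on a surface do not suffice in general [13], so a planar scan requires further arguments.

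## Results and discussion

In frequency units, the electron spin Hamiltonian is

$$H=\mathbf S\cdot\mathsf D\,\mathbf S+\mathbf b\cdot\mathbf S,\qquad \mathbf b=\gamma\mathbf B, \tag{1}$$

with $\gamma=2.8$ MHz/G. We neglect hyperfine shifts of the central $^{14}$N lines and the anisotropy of $\gamma$. The zero-field tensor $\mathsf D\ne0$ is real, symmetric and traceless. Its five unknown components describe the orientation of the center and its static thermal, strain and electric shifts. We call the center *axial* if $\mathsf D=D(\mathbf n\mathbf n^T-I/3)$ for a unit vector $\mathbf n$. The probe is moved through known displacements, during which $\mathsf D$ and the sources stay constant.

In the Cartesian spin basis, $H_{ij}=-\mathsf D_{ij}-i\epsilon_{ijk}b_k$. Let $\nu_1,\nu_2$ be the transition frequencies from the lowest level. Since $H$ is traceless, they fix all three eigenvalues. Evaluating $\frac14\operatorname{tr}H^2$ and $\frac12\det H$ gives the tensor form of the relations in ref 2:

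$$
\begin{aligned}
\sigma&\equiv\tfrac16(\nu_1^2-\nu_1\nu_2+\nu_2^2)=\tfrac12|\mathbf b|^2+\tfrac14\operatorname{tr}\mathsf D^2,\\
\tau&\equiv\tfrac1{54}(\nu_1+\nu_2)(2\nu_1-\nu_2)(\nu_1-2\nu_2)=\tfrac12\mathbf b\cdot\mathsf D\mathbf b-\tfrac12\det\mathsf D .
\end{aligned}\tag{2}
$$

Take the scan plane to be $z=0$. The sources are arbitrary magnets and closed currents in a compact convex subset of $z<0$. Outside this set,

$$\mathbf b=\mathbf b_\infty+\nabla\phi, \tag{3}$$

where $\mathbf b_\infty$ is an unknown uniform background and $\phi$ is harmonic and $O(r^{-2})$. We call such a function a *potential* and such a field *admissible*. Neither the source set nor its distance from the plane is assumed known.

**Theorem 1.** *Let $\mathbf b$ and $\mathbf b'$ be admissible, with $\mathbf b$ nonuniform. Suppose $(\mathbf b,\mathsf D)$ and $(\mathbf b',\mathsf D')$ give the same two frequencies on an open patch of the scan plane. If $\mathbf b_\infty\neq0$, or if $\mathsf D$ is axial, then*

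$$\mathsf D'=\mathsf D,\qquad \mathbf b'=\pm\mathbf b,$$

*with one sign throughout $z\ge0$. In the remaining case, the conclusion holds if the frequencies agree in a ball in $z>0$.*

The sign and the exclusion of uniform fields are unavoidable. Equation 2 is even in $\mathbf b$, and it is unchanged when a uniform field and $\mathsf D$ are rotated together. The usual single projection would not be enough either. A dipole along $\mathbf n'$ read along $\mathbf n$ gives the same map as a dipole along $\mathbf n$ read along $\mathbf n'$.

The proof uses two standard facts.

(a) At large $r$, a potential is a convergent sum $v=\sum_{l\ge1}v_l$ of multipoles. Each $v_l$ is homogeneous of degree $-l-1$ and has parity $(-1)^l$ under $\mathbf r\to-\mathbf r$.

(b) A decaying harmonic function that vanishes on $z=0$ vanishes everywhere outside the sources, by the maximum principle and analyticity. In particular, if $\mathbf a\cdot\nabla v=0$ on $z=0$ for a real $\mathbf a\neq0$, then $v$ is constant along distant lines parallel to $\mathbf a$, so $v=0$.

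**Lemma 1.** *Let $f_0$ be a constant, $f_1$ a linear combination of first derivatives of potentials, and $f_2$ a linear combination of products of two such derivatives. If $f_0+f_1+f_2=0$ on an open patch of $z=0$, then each term vanishes on the whole plane.*

*Proof.* By analyticity the sum vanishes on the whole plane. Its limit at infinity gives $f_0=0$. Now expand at large $r$ and collect the terms of degree $-d$. A derivative of $v_l$ has $d=l+2$ and parity $(-1)^{d+1}$. A product of derivatives of $v_l$ and $w_m$ has $d=l+m+4$ and parity $(-1)^d$. Inversion preserves the plane, so the two kinds of term vanish separately in each degree. Analyticity completes the proof. ∎

**Lemma 2.** *Let $v,w$ be potentials and let $\mathbf P,\mathbf Q$ be real vectors, not both zero. If*

$$\mathbf P\cdot\nabla w+\mathbf Q\cdot\nabla v=0,\qquad \nabla v\cdot\nabla w=0\qquad\text{on } z=0, \tag{4}$$

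*then $v=0$ or $w=0$.*

*Proof.* Suppose $v,w\neq0$. By (b), the first equation holds in space, and both vectors are nonzero.

Assume first that neither vector is parallel to the $z$ axis. The lowest multipoles of $v$ and $w$ must have the same order $l$ and satisfy $\mathbf P\cdot\nabla w_l+\mathbf Q\cdot\nabla v_l=0$. Let $a$ be the highest azimuthal order in $v_l$, so $0\le a\le l$. The operator $\partial_x+i\partial_y$ takes $F=r^{-l-1}Y_l^a$ to a nonzero multiple of $r^{-l-2}Y_{l+1}^{a+1}$. Hence the highest order in $\mathbf Q\cdot\nabla v_l$ is $a+1$. The same reasoning applied to $\mathbf P\cdot\nabla w_l$ shows that the highest order in $w_l$ is also $a$.

The part of $\nabla v_l\cdot\nabla w_l$ of azimuthal order $2a$ is therefore a nonzero multiple of $\nabla F\cdot\nabla F$. If $F$ is even in $z$, it equals $C\rho^{-l-1}e^{ia\varphi}$ in polar coordinates on the plane, with $C\neq0$. There

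$$\nabla F\cdot\nabla F=C^2\left[(l+1)^2-a^2\right]\rho^{-2l-4}e^{2ia\varphi}\neq0 .$$

If $F$ is odd in $z$, then $\nabla F\cdot\nabla F=(\partial_zF)^2\neq0$ on the plane. Both cases contradict eq 4.

Now assume that one vector is parallel to the $z$ axis. By symmetry we may take it to be $\mathbf P$. After a rotation about that axis, $\partial_zw=p\,\partial_xv+q\,\partial_zv$ with $(p,q)\neq(0,0)$. In $z\ge0$ define $\chi=-\int_z^\infty v\,dz'$. This function is harmonic, and its $k$th derivatives are $O(r^{-1-k})$. Writing its derivatives as subscripts, we have $v=\chi_z$ and $w=p\chi_x+q\chi_z$. By Laplace's equation, the second relation in eq 4 becomes

$$p\left[\partial_y(\chi_z\chi_{xy})-\partial_x(\chi_z\chi_{yy})\right]+q|\nabla v|^2=0\qquad\text{on }z=0. \tag{5}$$

Integration over the plane gives $q=0$, so $p\neq0$. Next multiply eq 5 by $x$ and integrate by parts. The boundary terms vanish, and Green's identity gives

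$$0=\int_{z=0}\chi_z\chi_{yy}=-\int_{z=0}\chi_y\chi_{yz}=\int_{z>0}|\nabla\chi_y|^2 .$$

Thus $\partial_yv=0$, and $v=0$ by (b). This is a contradiction. ∎

*Proof of Theorem 1.* Following Backus, we pass to sums and differences, $v=\phi+\phi'$ and $w=\phi-\phi'$. Put $\mathbf P=\mathbf b_\infty+\mathbf b'_\infty$ and $\mathbf Q=\mathbf b_\infty-\mathbf b'_\infty$. Equality of $\sigma$ says that $(\mathbf P+\nabla v)\cdot(\mathbf Q+\nabla w)$ is constant on the patch. Lemma 1 then gives eq 4.

Suppose either background is nonzero. Lemma 2 applies, and after reversing $\mathbf b'$ if necessary we have $w=0$. Then $\mathbf Q\cdot\nabla v=0$ with $v=2\phi\neq0$. Hence $\mathbf Q=0$ and $\mathbf b'=\mathbf b$.

Equality of $\tau$ now says that $\mathbf b\cdot\mathsf M\mathbf b$ is constant, where $\mathsf M=\mathsf D'-\mathsf D$. By Lemma 1,

$$(\mathsf M\mathbf b_\infty)\cdot\nabla\phi=0,\qquad\nabla\phi\cdot\mathsf M\nabla\phi=0\qquad\text{on }z=0.$$

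The first relation gives $\mathsf M\mathbf b_\infty=0$, so $\mathsf M$ has eigenvalues $0,\mu,-\mu$. If $\mu\neq0$, the second factors as $(\mathbf a_1\cdot\nabla\phi)(\mathbf a_2\cdot\nabla\phi)=0$ with real nonzero $\mathbf a_1,\mathbf a_2$. By analyticity one factor vanishes on the whole plane, which forces $\phi=0$. Therefore $\mathsf M=0$.

Suppose next that both backgrounds vanish and $\mathsf D$ is axial. The limits of eq 2 at infinity show that $\mathsf D'$ and $\mathsf D$ have the same characteristic polynomial. Thus $\mathsf D'$ is axial, with the same $D$ and some axis $\mathbf n'$. Equality of $\tau$ gives $(\mathbf n\cdot\nabla\phi)^2=(\mathbf n'\cdot\nabla\phi')^2$ on the plane. By analyticity we can choose the sign of $\mathbf n'$ so that the projections are equal, which means

$$(\mathbf n+\mathbf n')\cdot\nabla w+(\mathbf n-\mathbf n')\cdot\nabla v=0 .$$

We still have $\nabla v\cdot\nabla w=0$, so Lemma 2 applies with these two vectors. Together with (b), it gives either $w=0$ and $\mathbf n'=\mathbf n$, or $v=0$ and $\mathbf n'=-\mathbf n$.

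The remaining case is treated in part 1 of the Supporting Information. ∎

Theorem 1 fixes the NV axis as a line in the laboratory frame, so no 180° azimuthal ambiguity remains. It also recovers $\mathbf b_\infty$. A uniform field can therefore be measured by placing any magnetic particle with a nonzero stray field under the probe. The shape and moment of the particle need not be known.

The proof uses analytic continuation and gives no error bound. To obtain one, we let the scan include small changes of height. We can then drop all assumptions about the sources. Call a field *source-free* where its curl and divergence vanish. Near the point of interest, write

$$\mathbf b=\mathbf b_0+\nabla(\Phi_2+\Phi_3+\Phi_4+\cdots),$$

where $\Phi_j$ is a homogeneous harmonic polynomial of degree $j$, with $2j+1$ free coefficients.

**Theorem 2.** *Fix any $\mathsf D\neq0$. The following statements hold for almost every $(\mathbf b_0,\Phi_2,\Phi_3,\Phi_4)\in\mathbb R^{24}$.*

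*(i) The derivatives of $\sigma$ and $\tau$ of orders zero to three at the origin determine $\mathsf D$ and $\pm\mathbf b_0$, among all tensors and all source-free fields.*

*(ii) Let $\mathbf b,\mathbf b'$ be source-free in a ball $\Omega$ about the origin. Suppose the frequencies of $(\mathbf b,\mathsf D)$ and $(\mathbf b',\mathsf D')$ differ by at most $\varepsilon\le\varepsilon_0$ in $\Omega$. Then, for one choice of sign,*

$$\|\mathsf D'-\mathsf D\|+|\mathbf b'\mp\mathbf b|\le C\varepsilon \tag{6}$$

*in a smaller concentric ball. This ball, $C$ and $\varepsilon_0>0$ depend only on $\mathbf b$, $\mathsf D$ and $\Omega$.*

*(iii) Take twenty spectra at the points $h(i,j,k)$, with integers $i,j,k\ge0$ and $i+j+k\le3$, and with frequency errors at most $\varepsilon$. They give $\mathsf D$ and $\pm\mathbf b_0$ with error $O(h+\varepsilon/h^3)$ when this quantity is small.*

The proof is in part 2 of the Supporting Information. It uses the following lemma, which also leads to an explicit reconstruction.

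**Lemma 3.** *Let $\mathbf b,\mathbf c$ be independent real vectors. If*

$$\ell(\mathbf k)=(\mathbf c'\cdot\mathbf k)(\mathbf b\cdot\mathbf k)-(\mathbf b'\cdot\mathbf k)(\mathbf c\cdot\mathbf k)$$

*is a multiple of $\mathbf k\cdot\mathbf k$, then $(\mathbf b',\mathbf c')=\lambda(\mathbf b,\mathbf c)$ for some $\lambda$.*

*Proof.* The form vanishes at $\mathbf k=\mathbf b\times\mathbf c$, so the multiple is zero. Unique factorization into linear forms gives the claim. ∎

As an example, take an axial center with known $D$ and unknown, nonhorizontal $\mathbf n$, scanned at one height. Equation 2 gives the axial field $u$ and the transverse magnitude $\beta$ at each pixel. Write the background as $u_\infty\mathbf n+\beta_\infty\mathbf e$, where $\mathbf e\perp\mathbf n$ is an unknown unit vector. Let the stray field be weak compared with both components, and idealize the image as periodic. To first order,

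$$u-u_\infty=\mathbf n\cdot\nabla\phi,\qquad \beta-\beta_\infty=\mathbf e\cdot\nabla\phi .$$

On a Fourier mode, $\nabla$ acts as $\mathbf K=(ik_x,ik_y,-k)$ with $k=(k_x^2+k_y^2)^{1/2}$. Therefore

$$(\mathbf n\cdot\mathbf K)\,\hat\beta-(\mathbf e\cdot\mathbf K)\,\hat u=0 . \tag{7}$$

This is a cross-relation of the kind used in blind channel identification [14], and it is linear in $(\mathbf n,\mathbf e)$. Three pairwise nonparallel wave vectors present in the image, together with their negatives, give six points on the projective conic $\mathbf K\cdot\mathbf K=0$. A quadratic form vanishing at these points is a multiple of $\mathbf K\cdot\mathbf K$. By Lemma 3, the normalized solution of eq 7 is unique up to sign. The field then follows from $\hat\phi=\hat u/(\mathbf n\cdot\mathbf K)$.

We can estimate the statistical error in this linearized model. For independent line-center errors $\delta\nu$, the error of $u$ is $s_u\simeq\delta\nu/\sqrt2$. The mean frequency is approximately $D+3\beta^2/2D$, so the error of $\beta$ is $s_\beta\simeq s_uD/3\beta_\infty$.

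Put $\mathbf m=\mathbf n\times\mathbf e$. A small rotation $\boldsymbol\omega$ of the trial frame changes the left side of eq 7 by $-(\boldsymbol\omega\cdot\mathbf K)(\mathbf m\cdot\mathbf K)\hat\phi$. Let the true axis be normal to the plane, and normalize the modes so that $\sum|\hat u|^2=u_{\rm rms}^2$, the variance of the axial map. With $N$ pixels, the noise in eq 7 has variance at most $k^2s^2/N$, where $s^2=s_u^2+s_\beta^2$. For an isotropic image spectrum, the Fisher information $\mathcal I$ then obeys

$$\boldsymbol\omega\cdot\mathcal I\boldsymbol\omega\ \ge\ \frac N{s^2}\sum_{\mathbf k\ne0}|\hat u|^2\frac{|\boldsymbol\omega\cdot\mathbf K|^2|\mathbf m\cdot\mathbf K|^2}{k^4}=\frac{Nu_{\rm rms}^2}{s^2}\left(\frac{\omega_e^2}{8}+\frac{3\omega_m^2}{8}+\frac{\omega_n^2}{2}\right).$$

To leading order in the noise, a weighted fit thus has a root-mean-square orientation error

$$\delta\omega\le\sqrt{\frac{38}{3}}\;\frac{s}{u_{\rm rms}\sqrt N}. \tag{8}$$

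Take $D=2.87$ GHz and $\beta_\infty=148$ MHz, the transverse field at NV$_1$ in ref 5. With $\delta\nu=10$ kHz, an axial stray field of 1 G rms and $40\times40$ pixels, eq 8 gives about $0.08^\circ$. This is a calculated statistical error and is not directly comparable with the experimental errors of refs 5 and 8. It excludes positioning errors and drift. It also excludes the bias from linearization, whose removal requires a fit to the exact eq 2.

## Conclusion

We have proved that the two ODMR frequencies of one scanned NV center determine both the magnetic field vector and the zero-field tensor. One center replaces the three used in the vortex-beam scheme, and the orientation measurement and its 180° ambiguity are eliminated. Constant strain and temperature shifts are recovered along with the field. The method requires a nonuniform field and known displacements, and it leaves the overall sign, which resonance frequencies cannot reveal. The results are theoretical and apply to any spin-1 sensor described by eq 1.

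## Supporting Information

### 1. The remaining case of Theorem 1

Suppose the frequencies agree in a ball. Then $\sigma$ and $\tau$ agree everywhere outside the sources. By the cases already proved, we may assume that both backgrounds vanish. Thus $\nabla v\cdot\nabla w=0$ in space, which is the setting of Backus's theorem [12].

The product $vw$ is then harmonic. If it were nonzero, its leading term $v_lw_m$ would have degree $-d=-(l+m+2)$ and parity $(-1)^d$, contradicting (a). Hence $\mathbf b'=\pm\mathbf b$.

Equality of $\tau$ now gives $\nabla f\cdot\mathsf M\nabla f=0$ for the lowest multipole $f$ of $\phi$. The set $\{f\ge1\}\cup\{0\}$ is compact and contains a point $\mathbf r_1\neq0$. For any $\mathbf a$ with $\mathbf a\cdot\mathbf r_1>0$, the maximum of $\mathbf a\cdot\mathbf r$ on this set lies on $f=1$. There $\nabla f$ is parallel to $\mathbf a$, and it is nonzero by Euler's relation. So $\mathbf a\cdot\mathsf M\mathbf a=0$ on an open set of vectors, and $\mathsf M=0$. ∎

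### 2. Proof of Theorem 2

Put $\mathbf c=\mathsf D\mathbf b$ and $\mathsf G=\nabla\mathbf b$. The matrix $\mathsf G$ is symmetric and traceless, so eq 2 gives

$$\nabla\sigma=\mathsf G\mathbf b,\qquad\nabla\tau=\mathsf G\mathbf c,\qquad\nabla^2\sigma=\operatorname{tr}\mathsf G^2,\qquad\mathbf c\cdot\nabla\sigma=\mathbf b\cdot\nabla\tau. \tag{S1}$$

With the fully symmetric tensor $\mathsf T=\nabla\mathsf G$, the Hessians are

$$\nabla\nabla\sigma=\mathsf G^2+\mathsf T\mathbf b,\qquad\nabla\nabla\tau=\mathsf G\mathsf D\mathsf G+\mathsf T\mathbf c. \tag{S2}$$

Write $\theta=(\mathbf b_0,\mathsf D)\in\mathbb R^8$, $X=(\Phi_2,\Phi_3,\Phi_4)\in\mathbb R^{21}$ and $\xi=(\theta,X)$. Let $J(\xi)\in\mathbb R^{40}$ list the derivatives of $\sigma,\tau$ through third order at the origin. The map $J$ is polynomial.

After discarding a null set, we may assume that at the origin $\mathsf G$ is invertible, $\mathbf b_0\times\mathbf c_0\neq0$ and $\mathbf b_0\times\mathsf G\mathbf b_0\neq0$. Then $\nabla\sigma\times\nabla\tau\neq0$. Every $\xi'$ with the same data therefore has $\mathbf b_0'\times\mathbf c_0'\neq0$.

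*Step 1: the data and $\theta$ determine $X$.* Let $\mathbf t$ be a unit normal to $\mathbf b$ and $\mathbf c$, and let $(\mathbf b^*,\mathbf c^*,\mathbf t)$ be the basis dual to $(\mathbf b,\mathbf c,\mathbf t)$. Equation S1 gives $\mathsf G\mathbf b$ and $\mathsf G\mathbf c$. Symmetry and zero trace give

$$\mathsf G\mathbf t=(\mathbf t\cdot\nabla\sigma)\,\mathbf b^*+(\mathbf t\cdot\nabla\tau)\,\mathbf c^*-(\mathbf b^*\!\cdot\nabla\sigma+\mathbf c^*\!\cdot\nabla\tau)\,\mathbf t .$$

These formulas define a smooth matrix function $\Gamma$ with $\mathsf G=\Gamma(\mathbf b,\mathsf D\mathbf b,\nabla\sigma,\nabla\tau)$. Consequently

$$(\mathbf r\cdot\nabla)\mathbf b=\Gamma(\mathbf b,\mathsf D\mathbf b,\nabla\sigma,\nabla\tau)\,\mathbf r. \tag{S3}$$

Comparing degrees gives the degree-$j$ Taylor part of $\mathbf b$ as a smooth function of $\theta$ and the data through order $j$.

*Step 2: nine conditions on eight unknowns.* Take any trial $\theta'$ with $\mathbf b_0'\times\mathbf c_0'\ne0$. Use eq S3 and the true data to construct a trial field $\tilde{\mathbf b}$, and set

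$$R=(\mathsf D'\tilde{\mathbf b})\cdot\nabla\sigma-\tilde{\mathbf b}\cdot\nabla\tau .$$

The degree-$j$ parts of $\sigma$ and $\tau$ are $\mathbf b_0\cdot\nabla\Phi_{j+1}$ and $\mathbf c_0\cdot\nabla\Phi_{j+1}$, plus terms in $\Phi_2,\dots,\Phi_j$. For $j=1,2,3$, the part of $R$ of degree $j-1$ therefore has the form

$$R_{j-1}=\ell(\nabla)\Phi_{j+1}+g_j(\theta',\theta;\Phi_2,\dots,\Phi_j). \tag{S4}$$

Here $g_j$ is smooth, and $\ell$ is the form of Lemma 3 built from $\mathbf b_0,\mathbf c_0,\mathbf b_0',\mathbf c_0'$. Let $\mathcal R(\theta',J(\xi))$ collect the harmonic parts of $R_0,R_1,R_2$. It has $1+3+5=9$ components. By eq S1, it vanishes whenever $\theta'$ belongs to a configuration with the same data.

Suppose $\ell$ is not a multiple of $\mathbf k\cdot\mathbf k$. Then $\ell(\nabla)$ maps the harmonic polynomials of degree $j+1$ onto those of degree $j-1$. To see this, take complex $\mathbf k$ with $\mathbf k\cdot\mathbf k=0$, for which

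$$\ell(\nabla)(\mathbf k\cdot\mathbf r)^{j+1}=j(j+1)\,\ell(\mathbf k)\,(\mathbf k\cdot\mathbf r)^{j-1}.$$

Such powers span the harmonic polynomials, and $\ell\neq0$ on a dense subset of the irreducible cone $\mathbf k\cdot\mathbf k=0$. Taking real parts proves surjectivity.

Fix $\theta$, and let $\Theta\subset\mathbb R^8$ be the open set of trial values for which $\ell$ is not such a multiple. By eq S4, the derivative of $\mathcal R$ with respect to $X$ is block triangular with surjective diagonal blocks. The zero set of $\mathcal R$ in $\Theta\times\mathbb R^{21}$ is thus a manifold of dimension $8+21-9=20$. Its projection to $\mathbb R^{21}$ has measure zero. For almost every $X$, no competing configuration has $\theta'\in\Theta$.

*Step 3: the other trial values.* By Lemma 3, these satisfy $(\mathbf b_0',\mathbf c_0')=\lambda(\mathbf b_0,\mathbf c_0)$. Step 1 gives $\lambda\mathsf G'=\mathsf G$ at the origin. Equality of $\nabla^2\sigma$ then gives $\lambda=\pm1$. Reversing $\mathbf b'$ if necessary, take $\lambda=1$.

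Now $\mathsf M=\mathsf D'-\mathsf D$ annihilates $\mathbf b_0$, and eq S2 gives

$$(\mathsf T'-\mathsf T)\mathbf b_0=0,\qquad\mathsf G\mathsf M\mathsf G+(\mathsf T'-\mathsf T)\mathbf c_0=0. \tag{S5}$$

Contract the second equation with $\mathbf b_0$ and use the first. The result is $\mathsf M\mathsf G\mathbf b_0=0$. A traceless symmetric matrix with two independent null vectors is zero. Hence $\theta'=\theta$, and $X'=X$ by Step 1. Fubini's theorem, applied over $\mathbf b_0$, completes the proof of (i).

*Step 4: the differential of $J$ is injective.* Let $(\dot\theta,\dot X)$ lie in its kernel at $\xi$. Differentiating the identity $\mathcal R(\theta',J(\theta',X'))=0$ gives $\partial_{\theta'}\mathcal R(\theta,J(\xi))\,\dot\theta=0$. These nine equations again have the triangular form of eq S4, with $(\dot{\mathbf b}_0,\dot{\mathbf c}_0)$ in place of $(\mathbf b_0',\mathbf c_0')$.

The count of Step 2 now applies with $\dot\theta\in\mathbb R^8$ as the unknown. For almost every $X$, it forces $(\dot{\mathbf b}_0,\dot{\mathbf c}_0)=\lambda(\mathbf b_0,\mathbf c_0)$. Equation S1 gives $\dot{\mathsf G}=-\lambda\mathsf G$ and $\operatorname{tr}(\mathsf G\dot{\mathsf G})=0$, so $\lambda=0$. Then $\dot{\mathsf D}\mathbf b_0=0$, and eq S5 holds with $\dot{\mathsf D},\dot{\mathsf T}$ in place of $\mathsf M,\mathsf T'-\mathsf T$. As before, $\dot\theta=0$ and $\dot X=0$.

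Thus $J$ has a smooth local left inverse $\mathcal F$, defined on a ball about $J(\xi)$.

*Step 5: nearby data come only from nearby configurations.* Suppose $J(\xi_k)\to J(\xi)$. The value $\sigma(0)$ bounds $\theta_k$, and $\nabla^2\sigma(0)$ bounds $\mathsf G_k$. Since $\nabla\sigma\times\nabla\tau\neq0$, every limit point of $\theta_k$ has independent vectors $\mathbf b_0',\mathbf c_0'$. Step 1 then bounds $X_k$. By Steps 2 and 3, every limit point of $\xi_k$ equals $\xi$ up to field reversal.

Together with Step 4, this gives, up to field reversal,

$$|\xi'-\xi|\le C\,|J(\xi')-J(\xi)| \tag{S6}$$

whenever the right side is small enough. Cubic interpolation on the twenty points estimates $J(\xi)$ with error $O(h+\varepsilon/h^3)$. Applying eq S6 to a least-squares fit of this estimate proves (iii).

*Step 6: the linear error bound.* Under the hypotheses of (ii), $\delta=(\sigma'-\sigma,\tau'-\tau)$ is $O(\varepsilon)$ in $\Omega$. Equation 2 bounds $\mathbf b'$ and $\mathsf D'$. Interior estimates for harmonic functions then bound each derivative of $\mathbf b'$ on the ball of half the radius, uniformly over all competitors. By the Arzelà–Ascoli theorem, the derivatives of $\delta$ through third order tend uniformly to zero there as $\varepsilon\to0$.

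Let $\xi(\mathbf r)$ and $\xi'(\mathbf r)$ denote the coefficients of the expansions about $\mathbf r$. By Step 5 and these derivative bounds, we can choose the sign of $\mathbf b'$ and a radius $a$, independent of $\varepsilon$, so that $\mathcal F$ recovers both for $|\mathbf r|\le2a$. Integrating the differential of $\mathcal F$ along the segment between the two data vectors gives

$$\xi'(\mathbf r)-\xi(\mathbf r)=\sum_{|\alpha|\le3}A_\alpha(\mathbf r)\,\partial^\alpha\delta(\mathbf r).$$

The matrices $A_\alpha$ and their first three derivatives are uniformly bounded.

Every component on the left is harmonic in $\mathbf r$. It therefore equals its average against a smooth radial weight supported in a ball of radius $a$. Integration by parts moves all derivatives onto the weight and the $A_\alpha$. For $|\mathbf r|\le a$ we obtain

$$|\xi'(\mathbf r)-\xi(\mathbf r)|\le C\sup_\Omega|\delta|=O(\varepsilon),$$

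which proves (ii). ∎
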